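\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\textup{tp}}
\newcommand{\acl}{\textup{acl}}
\newcommand{\RV}{\textup{RV}}
\newcommand{\VFA}{\textup{VFA}}
\newcommand{\ACFA}{\textup{ACFA}}
\newcommand{\FH}{\textup{FH}}
\newcommand{\Ch}{\textup{Ch}}
\newcommand{\dep}{\textup{depth}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Extension bases and lowness for the non-standard Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

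\begin{abstract}
Chernikov and Hils asked whether the theory of the non-standard Frobenius automorphism of an algebraically closed valued field of characteristic zero is extensible, and whether it is low. We answer both questions positively, in every characteristic. More precisely, every non-empty definable set carries a Keisler measure definable over the same (possibly imaginary) parameters, and every formula has the fractional Helly property. It follows that, over any set, forking is dividing and Lascar strong types are strong types.
\end{abstract}
\maketitle

\section{Introduction}

Let the Frobenius map $x\mapsto x^q$ act on an algebraically closed non-trivially valued field, and let $q$ tend to infinity. The limit theory $\VFA$ is the model companion of contractive valued difference fields. This is due to Durhan \cite{Az} and Hrushovski in characteristic zero, and to Dor and Hrushovski \cite{DH} in general. The residue field is a model of $\ACFA$ and the value group is ordered, so $\VFA$ is neither NIP nor simple. Chernikov and Hils \cite{CH} proved that its characteristic zero part $\VFA_0$ is NTP$_2$.

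Much of the theory of forking in NTP$_2$ theories \cite{CK,BYC} is only available over \emph{extension bases}, the sets $A$ such that no type over $A$ forks over $A$. A theory is \emph{extensible} if every set is an extension base. It is \emph{low} if for each formula $\varphi(x,y)$ there is $m$ such that, for every indiscernible sequence $(b_i)_{i<\omega}$, the set $\{\varphi(x,b_i)\mid i<\omega\}$ is consistent as soon as it is $m$-consistent. Among the open problems which close \cite{CH} are whether $\VFA_0$ is extensible and whether it is low.

The closest earlier results that we know of are the following. In characteristic zero, Dor and Halevi \cite{DHa} analyse forking over suitable models, and Hils and Rideau-Kikuchi \cite{HRK} eliminate imaginaries. The latter construct quantifier-free definable types over imaginary bases, but the completions of these types are invariant over $\RV$ and certain linear sorts, rather than over the base. For Henselian fields of residue characteristic zero without an automorphism, Hossain \cite{Ho} gives sufficient conditions for extensibility. For the same fields, Chernikov and Jiang \cite{CJ} prove a transfer principle for the fractional Helly property, a strengthening of lowness.

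Our method comes from \cite{Ho}: reduce to one field variable, and distinguish cases according to the balls which contain that variable. The difficulty is the case of a closed ball. In \cite{Ho}, it is settled by one passage to the residue field. Here a generic point of a closed ball is not controlled by its residue, and one has to start again inside a smaller ball. We show that for each formula this happens a bounded number of times. Both questions are then answered by induction on that number.

\paragraph{\textit{The theories}} In \cite{CH}, the theory $\VFA_0$ is considered with and without an angular component. We write $\VFA_0^{ac}$ for the first version, and we treat both.

\begin{theorem}\label{intro}
Let $T$ be a completion of $\VFA$, in any characteristic, or of $\VFA_0^{ac}$.
\begin{enumerate}
\item For every set $A$ of imaginaries, every non-empty $A$-definable set carries an $A$-definable Keisler measure which takes finitely many values on the instances of each formula. In particular, $T^{eq}$ is extensible.
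\item $T$ has the fractional Helly property. In particular, $T$ is low.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $A$ be a set of imaginaries in a model of $T$. A formula forks over $A$ if and only if it divides over $A$. Two tuples have the same Lascar strong type over $A$ if and only if they have the same type over $\acl^{eq}(A)$.
\end{corollary}

\begin{proof}
The fractional Helly property implies NTP$_2$ (\cite{CJ}, Section 2). Over an extension base in an NTP$_2$ theory, forking equals dividing (\cite{CK}, Theorem 1.2), and Lascar strong types equal Kim-Pillay strong types (\cite{BYC}, Corollary 3.6). The latter are the types over $\acl^{eq}(A)$ by Theorem \ref{mainMeasure} and Proposition \ref{KP}.
\end{proof}

We also obtain that $T$ is amenable in the sense of \cite{HKP} over every set (Proposition \ref{extBase}), and an Ax-Kochen-Ershov principle for the fractional Helly property in contractive $\sigma$-Henselian fields (Theorem \ref{mainAKE}).

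The paper is organized as follows. Section \ref{prelims} states the results that we import on difference fields, and defines the depth of a unary definable set.

In section \ref{sectDepth}, we show that depth is bounded in definable families. This rests on a uniqueness result for the types which add a new value, and this is where wild ramification has to be dealt with.

Section \ref{sectTools} contains the general lemmas on measures and on the fractional Helly property, and treats the residue field.

In section \ref{sectMain}, we handle closed and open balls separately, and then carry out the two inductions.

\section{Preliminaries on valued difference fields}\label{prelims}

\subsection{Notations}
Given a valued field, we write $K$, $\Gamma$, $k$, $\mathcal O$, $\mathfrak M$ for the field, the value group, the residue field, the valuation ring and its maximal ideal. We put $\RV=K^*/(1+\mathfrak M)$ and $\RV_\infty=\RV\cup\{\infty\}$. The natural maps are $val$, $res$ and $rv$, with $rv(0)=\infty$.

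A \emph{valued difference field} is a valued field with an automorphism $\sigma$ such that $\sigma(\mathcal O)=\mathcal O$. It is \emph{contractive} if $\sigma(\gamma)>n\gamma$ for all $\gamma>0$ and $n<\omega$. In that case, every non-zero element of $\mathbb Z[\sigma]$ acts injectively on $\Gamma$.

An \emph{angular component} is a homomorphism $ac:K^*\to k^*$ which commutes with $\sigma$ and agrees with $res$ on $\mathcal O^*$. If the language has one, we put $\Omega=k^*$. If not, we put $\Omega=\{1\}$ and let $ac:K^*\to\Omega$ be constant. Either way, $(val,ac):K^*\to\Gamma\times\Omega$ is onto and factors through $rv$.

We work in a monster model $\M$ of a complete theory, and freely use $\M^{eq}$. The letter $M$ denotes a small elementary substructure. Definable sets may use parameters, but a \emph{definable family} $(Z_t)_t$ is always $\emptyset$-definable.

\subsection{Model-theoretic facts}

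\begin{fact}[\cite{DH}, Theorem 0.4 and Corollary 0.5]\label{factDH}
The theory $\VFA$ (denoted $\widetilde{\VFA}$ in \cite{DH}) is the limit theory described in the introduction. In a model of $\VFA$:
\begin{enumerate}
\item Every isomorphism of valued difference fields between two algebraically closed subfields on which $\sigma$ is onto is elementary.
\item $k$ is a model of $\ACFA$, and $\Gamma$ is a non-zero ordered $\mathbb Q(\sigma)$-vector space. Both are stably embedded, with no further induced structure.
\end{enumerate}
\end{fact}

\begin{fact}[Durhan; see \cite{CH}, Section 2]\label{factAz}
The theory of $\sigma$-Henselian contractive valued difference fields of residue characteristic zero with an angular component eliminates $K$-quantifiers in the language with sorts $K$, $k$, $\Gamma$. In its models, $k$ and $\Gamma$ are stably embedded, as a pure difference field and a pure ordered difference group. Every definable subset of $\Gamma\times k$ is a finite union of definable rectangles.
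\end{fact}

We will not need the definition of $\sigma$-Henselianity. The theory $\VFA_0^{ac}$ is obtained from that of Fact \ref{factAz} by requiring $k\models\ACFA$ and $\Gamma$ to be a non-zero ordered $\mathbb Q(\sigma)$-vector space. Thus $\Gamma$ is dense and o-minimal in both $\VFA$ and $\VFA_0^{ac}$.

\begin{remark}\label{uniform}
By compactness, stable embeddedness is uniform. In the setting of either fact, the members of a definable family of subsets of $k$ (resp. $\Gamma$) are all instances of a single formula of the pure structure $k$ (resp. $\Gamma$).
\end{remark}

For a prime power $q$, let $\Phi_q$ be the difference field $(\mathbb F_q^{alg},x\mapsto x^q)$. Every definable subset of the line in $\Phi_q$ is finite or cofinite.

\begin{fact}[\cite{Hr04}]\label{factFrob}
A sentence is a consequence of $\ACFA$ if and only if it holds in $\Phi_q$ for all but finitely many $q$.
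\end{fact}

\begin{fact}[\cite{RT}, Theorem 1.1; see also \cite{DT}, Theorem 6.8]\label{factRT}
Let $\theta(x,y)$ be a formula of difference rings. There are a constant $C$, a finite set $P\subset\mathbb N\times\mathbb Q_{>0}$, and formulas $\theta_\infty(y)$ and $\theta_{d,s}(y)$ for $(d,s)\in P$, with the following property. For all large $q$, and all $b$ in $\Phi_q$ with $\theta(\Phi_q,b)\neq\emptyset$, exactly one of these formulas holds of $b$. If it is $\theta_\infty$, then $\theta(\Phi_q,b)$ is infinite. If it is $\theta_{d,s}$, then
$$\bigl|\,|\theta(\Phi_q,b)|-sq^d\,\bigr|\leqslant Cq^{d-1/2}.$$
\end{fact}

\subsection{Balls}
In this subsection, $\M$ is any expansion of a valued field. A \emph{ball} is a singleton, or $K$, or a \emph{closed} ball $\{x\mid val(x-a)\geqslant\gamma\}$, or an \emph{open} ball $\{x\mid val(x-a)>\gamma\}$, where $\gamma\in\Gamma$ is the radius. Two balls are nested or disjoint.

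The \emph{children} of a closed ball $D$ of radius $\gamma$ are the open balls of radius $\gamma$ contained in $D$. They form a set $\Ch(D)$. If $a\in D$ and $val(a')=\gamma$, then $x\mapsto res((x-a)/a')$ induces a bijection $\Ch(D)\to k$, which we call a \emph{chart}. Two charts differ by an affine bijection of $k$.

For $a\in K$ and $\xi\in\RV_\infty$, we put
$$B(a,\xi)=\{x\in K\mid rv(x-a)=\xi\}.$$
This is $\{a\}$ if $\xi=\infty$. The other balls of this form are exactly the children, not containing $a$, of the closed balls containing $a$.

\begin{definition}
Let $X\subset K$ be definable. A subset of $K$ is \emph{$X$-mixed} if it meets both $X$ and $K\setminus X$. A closed ball is \emph{$X$-branching} if at least two of its children are $X$-mixed.

For a ball $D$, we put $\dep_X(D)=0$ if $D$ is not $X$-mixed. Otherwise, $\dep_X(D)$ is $1$ plus the supremum of the sizes of the finite chains of $X$-branching balls contained in $D$.
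\end{definition}

Depth is monotone in $D$. For each $n$, the condition $\dep_X(D)\leqslant n$ is first-order in $D$ and the parameters of $X$.

\begin{lemma}\label{depthBasic}
Let $D$ be a ball with $\dep_X(D)$ finite.
\begin{enumerate}
\item If $D$ is $X$-branching, then its children have smaller depth than $D$.
\item If $D$ contains two disjoint balls of depth at least $n\geqslant1$, then $\dep_X(D)\geqslant n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $D$ is mixed, and it can be added to any chain of branching balls inside one of its children. For (2), the least ball containing the two given balls is closed, is contained in $D$, and has them in distinct children. It is therefore branching, and (1) applies to it.
\end{proof}

\begin{lemma}\label{centre}
Let $D$ be a ball with $\dep_X(D)\leqslant n+1$, and let $W\subset D$ be finite. There is $a\in D$ such that, for every $w\in W$, the ball $B(a,rv(w-a))$ is contained in $D$ and has depth at most $n$.
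\end{lemma}

\begin{proof}
The inclusion holds for every $a\in D$. Let $\mathfrak B$ be the set of balls contained in $D$ which have depth $n+1$. We may assume that $\mathfrak B\neq\emptyset$. By Lemma \ref{depthBasic}(2), $\mathfrak B$ is a chain.

Suppose that some point of $W$ lies in $\bigcap\mathfrak B$, and let $a$ be that point. Each $B(a,rv(w-a))$ is a singleton or omits $a$, so it is not in $\mathfrak B$.

Otherwise, some $D'\in\mathfrak B$ is disjoint from $W$. Take $a\in D'$. The ball $B(a,rv(w-a))$ contains $w\notin D'$ and omits $a\in D'$. It is thus disjoint from $D'$, so it is not in $\mathfrak B$.
\end{proof}

\section{The depth of unary definable sets}\label{sectDepth}

The aim of this section is to bound depth in definable families. For sets defined by difference equations, the underlying phenomenon is the scatteredness and residual analysability discussed in \cite{DH}. We need a version for arbitrary unary formulas, which we deduce from the following property.

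\begin{definition}
An expansion $\M$ of a valued field is \emph{radial} if, for every $M$, every $a\in K(M)$, and all $c,c'\in K\setminus\{a\}$ such that $val(c-a)\notin\Gamma(M)$ and $rv(c-a)=rv(c'-a)$, we have $c\equiv_M c'$.
\end{definition}

\subsection{Algebraic technicalities}
In this subsection, algebraic closures and Henselizations are taken inside a fixed algebraically closed valued field. An isomorphism $h$ between two subfields is \emph{isometric} if $val\circ h=val$.

We will use two standard remarks. First, an isometric isomorphism extends to an isometric isomorphism of the algebraic closures. Second, if $F$ is algebraically closed, $x\neq0$ and $val(x)\notin val(F^*)$, then the monomials of a polynomial in $x$ over $F$ have distinct values. Hence $F(x)$ has value group $val(F^*)\oplus\mathbb Z\,val(x)$ and the same residue field as $F$, and its valuation is determined by $val(x)$.

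\begin{lemma}\label{galois}
Let $E\subset F$ be algebraically closed subfields, and let $x\neq 0$ satisfy $val(x)\notin val(F^*)$. Every isometric automorphism of $E(x)^{alg}$ over $E(x)$ extends to an isometric automorphism of $F(x)^{alg}$ over $F(x)$.
\end{lemma}

\begin{proof}
Let $L\subset L'$ be the Henselizations of $E(x)$ and $F(x)$. The two groups of automorphisms in the statement are the absolute Galois groups of $L$ and $L'$. So it suffices to show that $L'$ contains no proper finite extension $N$ of $L$.

The value group of such an $N$ is contained in
$$\bigl(val(E^*)\oplus\mathbb Q\,val(x)\bigr)\cap\bigl(val(F^*)\oplus\mathbb Z\,val(x)\bigr)=val(E^*)\oplus\mathbb Z\,val(x)=val(L^*).$$
The residue field of $L$ is algebraically closed, so $N/L$ is immediate. By the generalized stability theorem (\cite{Ku}, Theorem 1.1), a valued function field without transcendence defect over a defectless field is defectless. This applies to $E(x)/E$, so $L$ is Henselian and defectless. Hence $N=L$.
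\end{proof}

The induction in the next proof follows the classical argument for the uniqueness of the transformally transcendental type in $\ACFA$ \cite{ChH}, with Lemma \ref{galois} in place of linear disjointness.

\begin{proposition}\label{newValue}
Let $\M$ be a model of $\VFA$, or of the theory of Fact \ref{factAz}. Let $a\in K(M)$ and $c,c'\in K\setminus\{a\}$. Suppose that
$$val(c-a)=val(c'-a)\notin\Gamma(M)\quad\text{and}\quad ac(c-a)=ac(c'-a).$$
Then $c\equiv_Mc'$. In particular, $\M$ is radial.
\end{proposition}

\begin{proof}
We may assume $a=0$. Put $\gamma=val(c)$. If $0\neq\nu\in\mathbb Z[\sigma]$, then $\gamma$ is definable from $\nu\gamma$, so $\nu\gamma\notin\Gamma(M)$.

Suppose first that we are in the setting of Fact \ref{factAz}, and let $P$ be a non-zero difference polynomial over $K(M)$. The monomials of $P(c)$ have distinct values, which are also the values of the corresponding monomials of $P(c')$. Looking at the monomial of least value, we see that $P(c)$ and $P(c')$ have the same value and the same angular component. We conclude by elimination of $K$-quantifiers.

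Suppose now that $\M\models\VFA$. Put $c_i=\sigma^i(c)$ and $c'_i=\sigma^i(c')$. For $I\subset\mathbb Z$, let $F_I=K(M)(c_i:i\in I)^{alg}$, and define $F'_I$ likewise. The values $\sigma^i(\gamma)$ are $\mathbb Q$-linearly independent over $\Gamma(M)$, so both fields have value group $\Gamma(M)\oplus\bigoplus_{i\in I}\mathbb Q\,\sigma^i(\gamma)$. We construct an increasing sequence of isometric isomorphisms $h_n:F_{[0,n)}\to F'_{[0,n)}$ over $K(M)$ such that
$$h_n(c_i)=c'_i\ \text{ for }0\leqslant i<n,\qquad h_{n+1}\circ\sigma=\sigma\circ h_n\ \text{ on }F_{[0,n)}.$$
The map $h_0$ is the identity of $K(M)$, and $h_1$ exists by the two remarks above.

Let $n\geqslant1$, and suppose that $h_0,\dots,h_n$ are constructed. Put $F=F_{[0,n)}$, $E=F_{[1,n)}$ and $x=c_n$. The map $g=\sigma h_n\sigma^{-1}$ is an isometric isomorphism from $E(x)^{alg}$ to $F'_{[1,n]}$. It sends $x$ to $c'_n$. It agrees with $h_n$ on $E$, because $h_n\sigma=\sigma h_{n-1}=\sigma h_n$ on $F_{[0,n-1)}$.

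On the other hand, $val(x)=val(c'_n)\notin val(F^*)$. So $h_n$ extends to an isometric isomorphism $h:F(x)^{alg}\to F'_{[0,n]}$ with $h(x)=c'_n$. Then $h^{-1}g$ is an isometric automorphism of $E(x)^{alg}$ over $E(x)$. By Lemma \ref{galois}, it extends to an isometric automorphism $\tau$ of $F(x)^{alg}$ over $F(x)$. The map $h_{n+1}=h\tau$ extends both $h_n$ and $g$, as required.

The union $h_\omega$ of the $h_n$ commutes with $\sigma$. Hence the maps $\sigma^{-j}h_\omega\sigma^j$, for $j\geqslant0$, glue to an isomorphism of valued difference fields $F_{\mathbb Z}\to F'_{\mathbb Z}$. It fixes $K(M)$, sends $c$ to $c'$, and is elementary by Fact \ref{factDH}(1).
\end{proof}

\subsection{An example of large depth}
The following example shows that the bounds of this paper must depend on the formula.

Let $\M\models\VFA$, let $F$ be the fixed field of $\sigma$, and let $t\in\mathfrak M\setminus\{0\}$. The field $F$ is infinite, and it is trivially valued by contractivity. If $u\in F\setminus M$ and $t\in M$, then $u$ and $u+t$ have the same residue, but only $u$ is fixed by $\sigma$. So, as announced, the residue does not determine the type.

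More generally, let $X=F+Ft+\dots+Ft^{n-1}$. Distinct points $x,x'$ of $X$ satisfy $val(x-x')\leqslant(n-1)val(t)$, so every open ball which meets $X$ is $X$-mixed. The $n$ balls $t^j\mathcal O$, for $0\leqslant j<n$, are therefore $X$-branching, and $\dep_X(K)>n$.

\subsection{A sufficient condition for bounded depth}

\begin{proposition}\label{bounded}
Suppose that $\M$ is radial, and let $(X_b)_b$ be a definable family of subsets of $K$. There is $d<\omega$ such that $\dep_{X_b}(K)\leqslant d$ for all $b$.
\end{proposition}

\begin{proof}
For $a\in K$, consider the definable set
$$\Sigma(a,b)=\{val(\xi)\mid\xi\in\RV,\ B(a,\xi)\text{ is }X_b\text{-mixed}\}.$$
If $M^{eq}$ contains $a$ and $b$, then $\Sigma(a,b)\subset\Gamma(M)$ by radiality. By saturation, $\Sigma(a,b)$ is finite. This holds for all $a$ and $b$, so by compactness its size is bounded by some $N$.

Take a non-empty finite chain of $X_b$-branching balls, and a point $a$ in the least one. Each ball of the chain has a mixed child which omits $a$, so its radius is in $\Sigma(a,b)$. These radii are distinct. Hence the chain has at most $N$ elements, and $d=N+1$ works.
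\end{proof}

\section{Measures and the fractional Helly property}\label{sectTools}

\subsection{Basic facts}
Here $\M$ is arbitrary. A \emph{Keisler measure} on a definable set is a finitely additive probability measure on its definable subsets.

\begin{definition}
Let $(Z_t)_t$ be a definable family of non-empty sets. A \emph{system of measures} on it is a choice of a Keisler measure $\mu_t$ on each $Z_t$ such that, for every formula $\varphi(z,y)$ without parameters, the function
$$(t,b)\longmapsto\mu_t(Z_t\cap\varphi(\M,b))$$
takes finitely many values, and takes each of them on a $\emptyset$-definable set. The family is \emph{measured} if it has such a system.
\end{definition}

To show that a family is measured, we may split the set of indices into finitely many $\emptyset$-definable pieces. The image of a measured family under a $\emptyset$-definable map is measured, by pushing forward. The next lemma plays the part that left transitivity of non-forking plays in \cite{Ho}.

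\begin{lemma}\label{integrate}
Let $(Z_t)_t$ be a definable family, and $(Y_t)_t$ a measured family. Suppose that there is a measured family of subsets $Z_{t,u}\subset Z_t$, indexed by the pairs $(t,u)$ with $u\in Y_t$. Then $(Z_t)_t$ is measured.
\end{lemma}

\begin{proof}
Let $(\lambda_t)$ and $(\mu_{t,u})$ be the two systems. For a definable $W\subset Z_t$, put
$$\mu_t(W)=\sum_r r\cdot\lambda_t\{u\in Y_t\mid\mu_{t,u}(W\cap Z_{t,u})=r\}.$$
This is the integral of a definable function with finite range, so $\mu_t$ is a Keisler measure. Let $W$ range over the instances of a fixed formula. Then only finitely many $r$ occur, and for each of them the sets on the right form a definable family. So each term of the sum is a $\emptyset$-definable function of $t$ and the parameters of $W$, with finite range.
\end{proof}

By a \emph{distribution}, we mean a finitely supported probability measure.

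\begin{definition}
Let $m\geqslant1$ and $\beta:(0,1]\to(0,1]$. A family of sets $(X_b)_b$ has $\FH(m,\beta)$ if the following holds for every $\alpha\in(0,1]$ and every distribution $\nu$ on the indices. If
$$\nu^m\{(b_1,\dots,b_m)\mid X_{b_1}\cap\dots\cap X_{b_m}\neq\emptyset\}\geqslant\alpha,$$
then there is a point $x$ with $\nu\{b\mid x\in X_b\}\geqslant\beta(\alpha)$.

A $\emptyset$-definable set is \emph{Helly} if every definable family of subsets of it has $\FH(m,\beta)$ for some $m$ and $\beta$. The theory has the \emph{fractional Helly property} (FHP) if every finite product of sorts is Helly.
\end{definition}

This is equivalent to the definition by counting $m$-element subfamilies (\cite{CJ}, Section 3). By Matou\v sek's theorem, NIP theories have FHP (\cite{Ma}; see \cite{CJ}).

\begin{remark}\label{low}
As observed in \cite{CJ}, FHP implies lowness. Suppose that the instances of $\varphi$ have $\FH(m,\beta)$, and that they are $m$-consistent along an indiscernible sequence. Using uniform distributions, at least $\beta(1)n$ of the first $n$ instances have a common point, for every $n$. By indiscernibility, the whole set of instances is consistent.
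\end{remark}

The next lemma isolates the argument by which \cite{CJ} reduces FHP to one variable.

\begin{lemma}\label{twoStep}
Let $(X_b)_b$ and $(Z_u)_{u\in U}$ be families of sets. Suppose the following:
\begin{itemize}
\item For each $u\in U$, the family $(X_b\cap Z_u)_b$ has $\FH(m,\beta)$.
\item The family of the sets $U_{b_1\dots b_m}=\{u\in U\mid Z_u\cap X_{b_1}\cap\dots\cap X_{b_m}\neq\emptyset\}$ has $\FH(m',\beta')$.
\end{itemize}
Let $\nu$ be a distribution such that $X_{b_1}\cap\dots\cap X_{b_{mm'}}$ meets $\bigcup_uZ_u$ with $\nu^{mm'}$-probability at least $\alpha$. Then some point belongs to $X_b$ with $\nu$-probability at least $\beta(\beta'(\alpha))$.
\end{lemma}

\begin{proof}
Cut $(b_1,\dots,b_{mm'})$ into $m'$ blocks of length $m$. With probability at least $\alpha$, the $m'$ corresponding subsets of $U$ have a common point. The second hypothesis, applied to $\nu^m$, gives $u$ which lies in $U_{b_1\dots b_m}$ with probability at least $\beta'(\alpha)$. Now apply the first hypothesis to this $u$.
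\end{proof}

\begin{corollary}\label{hellyClosure}
Finite products of Helly sets are Helly, and so are $\emptyset$-definable subsets and images of Helly sets. If $\M$ expands a valued field, and $k$ and $\Gamma$ are Helly, then $\RV_\infty$ is Helly.
\end{corollary}

\begin{proof}
For a product $U\times V$, apply the lemma with $Z_u=\{u\}\times V$. Subsets are clear. For images, pull the family back.

For $\RV$, apply the lemma with $U=\Gamma$ and $Z_\gamma=val^{-1}(\gamma)$. The first hypothesis holds with $m$ and $\beta$ independent of $\gamma$. Indeed, division by some $\xi\in Z_\gamma$ identifies the sets $X_b\cap Z_\gamma$ with members of the single definable family $(\xi^{-1}X_b\cap k^*)_{\xi,b}$.

Finally, adding the point $\infty$ is harmless. Either it lies in $X_b$ with probability at least $\alpha/2$, or the intersection meets $\RV$ with probability at least $\alpha/2$.
\end{proof}

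\subsection{The residue field}
Both results of this subsection come from counting points in $\Phi_q$. The first adapts to $\ACFA$ the use of dimension and measure made in \cite{CJ} for pseudofinite fields.

\begin{proposition}\label{acfaHelly}
Every completion of $\ACFA$ has FHP.
\end{proposition}

\begin{proof}
By Corollary \ref{hellyClosure}, it suffices to consider $\varphi(x,y)$ with $x$ a single variable. For fixed $\alpha$ and a fixed finite list of weights, the condition in $\FH(m,\beta)$ is a first-order sentence. By Fact \ref{factFrob}, it is then enough to find $m$ and $\beta$ which work in $\Phi_q$ for all large $q$.

Let $e$ bound the exponents $d$ that Fact \ref{factRT} gives for $\varphi$, and put $m=e+2$. Apply the same fact to the conjunctions of at most $m$ instances of $\varphi$. We get $C\geqslant1$ such that, for large $q$, every non-empty finite intersection $Y$ of at most $m$ instances satisfies
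$$C^{-1}q^{d(Y)}\leqslant|Y|\leqslant Cq^{d(Y)}$$
for some $d(Y)\in\mathbb N$. If $q>C^2$, then $d(Y)$ is unique and monotone in $Y$. It is at most $e$ when $Y$ is a single instance.

Let $X_1,\dots,X_m$ be instances drawn independently according to $\nu$, and put $Y_j=X_1\cap\dots\cap X_j$. Suppose that $Y_m\neq\emptyset$ with probability at least $\alpha$. If $X_1$ is cofinite with probability at least $\alpha/2$, take a point common to the cofinite instances in the support of $\nu$.

Otherwise, with probability at least $\alpha/2$, the set $Y_1$ is finite and $Y_m\neq\emptyset$. In that event $e\geqslant d(Y_1)\geqslant\dots\geqslant d(Y_m)\geqslant0$, so $d(Y_j)=d(Y_{j+1})$ for some $j<m$. This gives $|Y_j\cap X_{j+1}|\geqslant C^{-2}|Y_j|$. By fixing a suitable $j$ and conditioning on $X_1,\dots,X_j$, we find a non-empty finite set $Y$ such that $|Y\cap X_{j+1}|\geqslant C^{-2}|Y|$ with probability at least $\alpha/(2m)$. Averaging over $Y$, some point lies in $X_{j+1}$ with probability at least $\alpha/(2mC^2)$. So $\beta(\alpha)=\alpha/(2mC^2)$ works in both cases.
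\end{proof}

\begin{proposition}\label{acfaMeasure}
Let $k'\models\ACFA$. To each non-empty definable $Y\subset k'$ one can assign a Keisler measure $\lambda_Y$ on $k'$, with $\lambda_Y(Y)=1$, so that:
\begin{enumerate}
\item On every definable family of non-empty subsets of $k'$, the $\lambda_Y$ form a system of measures.
\item $\lambda_{g(Y)}(g(W))=\lambda_Y(W)$ for every affine bijection $g$ of $k'$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\Phi_q$, put $\lambda^q_Y(W)=|Y\cap W|/|Y|$ if $Y$ is finite. If $Y$ is cofinite, let $\lambda_Y^q(W)$ be $1$ when $W$ is cofinite, and $0$ when $W$ is finite. These are Keisler measures concentrating on $Y$, and they satisfy (2).

Given $\theta(x,y)$ and $\psi(x,z)$, apply Fact \ref{factRT} to $\theta$ and to $\theta\wedge\psi$. We get finitely many rationals $r$ and formulas $\chi_r(y,z)$ with the following property. For large $q$, the $\chi_r$ partition the pairs $(b,b')$ with $\theta(\Phi_q,b)\neq\emptyset$, and
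$$\lambda^q_{\theta(\Phi_q,b)}(\psi(\Phi_q,b'))=r+o(1)$$
uniformly on $\chi_r$, as $q\to\infty$. Explicitly, when $\theta(\Phi_q,b)$ is finite, $r$ is the ratio of the two coefficients $s$ if the two exponents $d$ agree, and $0$ otherwise.

In $k'$, define $\lambda_{\theta(k',b)}(\psi(k',b'))$ to be the $r$ such that $\chi_r(b,b')$ holds. We must check independence from the choice of formulas, positivity, normalization, additivity and (2). Each instance of these involves finitely many formulas, and holds exactly for $\lambda^q$. As only finitely many rationals $r$ are involved, it holds of them for all large $q$. This is a first-order statement, so it holds in $k'$ by Fact \ref{factFrob}. Property (1) holds by construction.
\end{proof}

\subsection{Extension bases and strong types}
In this subsection, we assume that every definable family of non-empty sets in $\M^{eq}$ is measured, and we let $A\subset\M^{eq}$ be small. A non-empty $A$-definable set is some $Z_t$ with $t$ a tuple from $A$. It thus carries an $A$-definable, hence $A$-invariant, measure with finitely many values on the instances of each formula.

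\begin{proposition}\label{extBase}
The set $A$ is an extension base, and every type over $A$ extends to a global $A$-invariant Keisler measure.
\end{proposition}

\begin{proof}
Let $\mu$ be $A$-invariant. If $W$ divides over $A$, then it has infinitely many $A$-conjugates such that any $N$ of them have empty intersection, for some $N$. The sum of their measures is less than $N$, so $\mu(W)=0$. Hence sets which fork over $A$ are $\mu$-null, and no non-empty $A$-definable set forks over $A$.

The $A$-invariant measures form a compact space. For a type $p$ over $A$, the closed conditions $\mu(X)=1$, for $X\in p$, have the finite intersection property. This gives the second statement.
\end{proof}

The next proof uses the stability of relations defined by measures, an idea of Hrushovski \cite{Hr12}.

\begin{proposition}\label{KP}
Suppose $A=\acl^{eq}(A)$. If $a\equiv_Aa'$, then $a$ and $a'$ have the same Kim-Pillay strong type over $A$.
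\end{proposition}

\begin{proof}
We may assume that the tuples are finite. Let $p=\tp(a/A)$, and let $E$ be a bounded $A$-type-definable equivalence relation on their sort. Suppose that $E(a,a')$ fails. By compactness, there are symmetric formulas $\theta_0$, $\theta$ over $A$, implied by $E$, such that $\theta_0\circ\theta_0\subset\theta$ and $(a,a')\notin\theta\circ\theta\circ\theta$.

As $E$ is bounded, compactness gives $X\in p$ which is covered by finitely many sets $\theta_0(x,a_i)$ with $a_i\models p$. Let $\mu$ be a measure on $X$ as above. One of these sets has positive measure, so $\mu(\theta_0(x,a))>0$ by invariance. The condition
$$\mu(\theta(x,y)\wedge\theta(x,z))>0$$
is expressed by a formula $\delta(y,z)$ over $A$.

This formula is stable. Otherwise, there is an $A$-indiscernible sequence $(b_i,c_i)_{i<\omega}$ such that $\delta(b_i,c_j)$ holds if and only if $i\leqslant j$. The sets $\theta(x,b_i)\wedge\theta(x,c_i)$ then have the same positive measure and null pairwise intersections, which is impossible.

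By local stability (\cite{HP}, Lemma 5.4), there is a complete global $\delta$-type $q(y)$ which is definable over $A=\acl^{eq}(A)$ and consistent with $p(y)$. As $E$ is bounded, $p(y)\cup q(y)$ is consistent with $E(y,a'')$ for some $a''\models p$. As $q$ is $A$-invariant, we may take $a''=a$. So there is $b$ such that $E(b,a)$ holds and $b$ realizes the restriction of $q$ to $\{a,a'\}$.

Now $\theta_0(x,a)$ implies $\theta(x,b)\wedge\theta(x,a)$, so $\delta(b,a)$ holds. By invariance of $q$, so does $\delta(b,a')$. In particular, some $x$ satisfies $\theta(x,b)\wedge\theta(x,a')$. Then $a,b,x,a'$ is a $\theta$-path of length $3$, a contradiction.
\end{proof}

\section{Main results}\label{sectMain}

Until the end of the proof of Theorem \ref{mainMeasure}, $\M$ is a model of $\VFA$ or of $\VFA_0^{ac}$.

Every non-empty definable $X\subset K$ is contained in a least ball, which we call its \emph{hull}. Indeed, take $a\in X$. By o-minimality, $\{val(x-a)\mid x\in X\}$ has an infimum $\delta\in\Gamma\cup\{\pm\infty\}$. The hull is $\{a\}$ if $\delta=+\infty$, and $K$ if $\delta=-\infty$. Otherwise it is the ball of radius $\delta$ around $a$, closed if the infimum is attained and open if not. A set with closed hull meets at least two children of that hull.

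The first lemma will be used for closed hulls, and the second deals with open hulls.

\begin{lemma}\label{residual}
Let $(D_t)_t$ be a definable family of closed balls, and $(Y_t)_t$ a definable family with $\emptyset\neq Y_t\subset\Ch(D_t)$. Then $(Y_t)_t$ is measured.
\end{lemma}

\begin{proof}
For a definable $W\subset Y_t$ and a chart $f$ of $D_t$, the sets $f(Y_t)$ and $f(W)$ are definable in the pure difference field $k$. Put $\mu_t(W)=\lambda_{f(Y_t)}(f(W))$. By Proposition \ref{acfaMeasure}(2), this does not depend on $f$.

Let $W$ range over the instances of a fixed formula. By Remark \ref{uniform}, all the sets $f(Y_t)$ and $f(W)$ are instances of two fixed formulas of difference rings. By Proposition \ref{acfaMeasure}(1), only finitely many values occur. The condition $\mu_t(W)=r$ is expressed by quantifying existentially over the chart and over the parameters of these two formulas.
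\end{proof}

\begin{lemma}\label{open}
Let $(X_t)_t$ be a definable family of non-empty subsets of $K$ whose hulls are open balls or $K$. Then $(X_t)_t$ is measured.
\end{lemma}

\begin{proof}
Let $D$ be an open ball of radius $\delta$, or let $D=K$ and $\delta=-\infty$. Fix $a\in D$, and let $X\subset K$ be definable. We claim that there are $\epsilon>\delta$ and $W\subset\Omega$ such that
\begin{equation}\label{annulus}
\delta<val(x-a)<\epsilon\ \Longrightarrow\ \bigl(x\in X\iff ac(x-a)\in W\bigr).
\end{equation}
Put $S_{\gamma,\omega}=\{x\mid val(x-a)=\gamma,\ ac(x-a)=\omega\}$. By Proposition \ref{newValue}, the definable set of the $\gamma$ such that some $S_{\gamma,\omega}$ is $X$-mixed is contained in a small model. It is therefore finite. Moreover, $\{(\gamma,\omega)\mid S_{\gamma,\omega}\subset X\}$ is a finite union of definable rectangles, by Fact \ref{factAz} if $\Omega=k^*$, and trivially if $\Omega=\{1\}$. The claim now follows from the o-minimality of $\Gamma$.

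For $\omega\in\Omega$, let $p_{D,\omega}$ be the collection of the definable sets which contain $\bigcup_{\delta<\gamma<\epsilon}S_{\gamma,\omega}$ for some $\epsilon>\delta$. By the claim and the density of $\Gamma$, this is a complete global type. It does not depend on $a$: if $a'\in D$ and $val(x-a)<val(a-a')$, then $rv(x-a)=rv(x-a')$. So the types $p_{D,\omega}$ are uniformly definable from $D$ and $\omega$.

Let $D_t$ be the hull of $X_t$, and put $W_t=\{\omega\in\Omega\mid X_t\in p_{D_t,\omega}\}$. Apply \eqref{annulus} to $X_t$ and $D_t$, with $a\in X_t$. By the description of hulls, some $x\in X_t$ satisfies $\delta<val(x-a)<\epsilon$. Then $ac(x-a)\in W_t$, so $W_t\neq\emptyset$.

The family $(W_t)_t$ is measured. This is trivial if $\Omega=\{1\}$, and otherwise it follows from Lemma \ref{residual}, since $k=\Ch(\mathcal O)$. The types $p_{D_t,\omega}$, for $\omega\in W_t$, form a system of $\{0,1\}$-valued measures on the sets $X_t$. We conclude by Lemma \ref{integrate}.
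\end{proof}

We can now prove the first half of Theorem \ref{intro}.

\begin{theorem}\label{mainMeasure}
Every definable family of non-empty sets in $\M^{eq}$ is measured. In particular, every small subset of $\M^{eq}$ is an extension base.
\end{theorem}

\begin{proof}
A family of imaginary sets is the image of a family of subsets of some $K^n$. By Lemma \ref{integrate}, applied to coordinate projections and their fibres, it suffices to treat families of subsets of $K$. By Propositions \ref{newValue} and \ref{bounded}, it is then enough to prove the following statement by induction on $n$.

\emph{Let $(X_t)_t$ and $(D_t)_t$ be definable families, where $X_t\subset K$, and $D_t$ is a ball which meets $X_t$ and satisfies $\dep_{X_t}(D_t)\leqslant n$. Then $(X_t\cap D_t)_t$ is measured.}

Let $H_t\subset D_t$ be the hull of $X_t\cap D_t$. After splitting the set of indices, we may assume that one of the following cases holds for all $t$.
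\begin{itemize}
\item $H_t$ is a singleton. We take the Dirac measures.
\item $H_t$ is open or equal to $K$. We apply Lemma \ref{open}.
\item $H_t$ is closed, and some child of $H_t$ is contained in $X_t$. Let $Y_t$ be the set of such children. The family $(Y_t)_t$ is measured by Lemma \ref{residual}. The family of the open balls $u\in Y_t$ is measured by Lemma \ref{open}. We conclude by Lemma \ref{integrate}.
\item $H_t$ is closed, and no child of $H_t$ is contained in $X_t$. Let $Y_t$ be the set of the children which meet $X_t$. There are at least two of them, and they are all $X_t$-mixed. So $H_t$ is $X_t$-branching, and in particular $n>0$. By Lemma \ref{depthBasic}(1), each $u\in Y_t$ has depth at most $n-1$. The family $(X_t\cap u)_{t,u}$ is thus measured by induction. We conclude by Lemmas \ref{residual} and \ref{integrate}.
\end{itemize}
The last assertion of the theorem follows from Proposition \ref{extBase}.
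\end{proof}

The second induction needs nothing about $\sigma$ beyond radiality.

\begin{theorem}\label{mainRadial}
Let $\M$ be a radial expansion of a valued field. If $k$ and $\Gamma$ are Helly, then $K$ is Helly.
\end{theorem}

\begin{proof}
Let $(X_b)_b$ be a definable family of subsets of $K$. For an index $e$ and $x\in K$, let $[x]_e$ be the union of the balls which contain $x$ and are not $X_e$-mixed. Since balls are nested or disjoint, these sets partition $K$. If $x\in X_e$, then $[x]_e\subset X_e$. Put
$$X_b^e=\{x\in K\mid[x]_e\subset X_b\}.$$
This is a subset of $X_b$ and a union of classes $[x]_e$. It is uniformly definable from $b$ and $e$.

\emph{Claim. For each $n$, there are $m_n$ and $\beta_n$ such that, for every $e$ and every ball $D$ with $\dep_{X_e}(D)\leqslant n$, the family $(X^e_b\cap D)_b$ has $\FH(m_n,\beta_n)$.}

If $n=0$, then $D$ lies in a single class, so each $X_b^e\cap D$ is $D$ or $\emptyset$. We take $m_0=1$ and $\beta_0(\alpha)=\alpha$.

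Suppose the claim holds for $n$. For an index $e$, a ball $D$ and $a\in D$, put
$$U(e,D,a)=\{\xi\in\RV_\infty\mid B(a,\xi)\subset D,\ \dep_{X_e}(B(a,\xi))\leqslant n\}.$$
The sets
$$\{\xi\in U(e,D,a)\mid B(a,\xi)\cap X^e_{b_1}\cap\dots\cap X^e_{b_{m_n}}\neq\emptyset\}$$
form a definable family, indexed by $e,D,a,b_1,\dots,b_{m_n}$. By Corollary \ref{hellyClosure}, it has $\FH(m',\beta')$ for some $m'$ and $\beta'$. Put $m_{n+1}=m_nm'$ and $\beta_{n+1}=\beta_n\circ\beta'$.

Now let $\dep_{X_e}(D)\leqslant n+1$. Let $\nu$ be a distribution under which $m_{n+1}$ independent members of $(X_b^e\cap D)_b$ intersect with probability at least $\alpha$. Choose one point in each non-empty intersection arising from the support of $\nu$. This gives a finite set $W\subset D$. By Lemma \ref{centre}, there is $a\in D$ such that $W$ is covered by the balls $B(a,\xi)$ with $\xi\in U(e,D,a)$. Apply Lemma \ref{twoStep} to these balls and to the family $(X_b^e\cap D)_b$. Its first hypothesis holds by induction, and its second by the choice of $m'$ and $\beta'$. We get a point which lies in $X_b^e\cap D$ with probability at least $\beta_{n+1}(\alpha)$. This proves the claim.

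Let $d$ be given by Proposition \ref{bounded}, and put $m=m_d$. Let $\nu$ be a distribution under which $X_{b_0}\cap\dots\cap X_{b_m}\neq\emptyset$ with probability at least $\alpha$. Suppose that $x$ lies in such an intersection. The sets $[x]_{b_0},\dots,[x]_{b_m}$ are unions of balls containing $x$, so they are totally ordered by inclusion. If $[x]_{b_i}$ is the least one, then $[x]_{b_i}\subset[x]_{b_j}\subset X_{b_j}$ for all $j$. In other words, $x\in X_{b_j}^{b_i}$ for all $j$.

By symmetry, $X_{b_1}^{b_0}\cap\dots\cap X_{b_m}^{b_0}\neq\emptyset$ with probability at least $\alpha/(m+1)$. The same bound then holds conditionally on $b_0=e$, for some $e$. By the claim with $D=K$, some point lies in $X_b^e\subset X_b$ with probability at least $\beta_d(\alpha/(m+1))$. Hence $(X_b)_b$ has $\FH(m+1,\beta)$, where $\beta(\alpha)=\beta_d(\alpha/(m+1))$.
\end{proof}

\begin{theorem}\label{mainAKE}
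Let $\M$ be a $\sigma$-Henselian contractive valued difference field of residue characteristic zero, with an angular component. Then $\M$ has FHP if and only if the difference field $k$ and the ordered difference group $\Gamma$ both have FHP.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Conversely, it implies that $k$ and $\Gamma$ are Helly in $\M$, by Remark \ref{uniform}. By Proposition \ref{newValue} and Theorem \ref{mainRadial}, $K$ is Helly. Every finite product of sorts is an image of a $\emptyset$-definable subset of some $K^n$, so Corollary \ref{hellyClosure} concludes the proof.
\end{proof}

It remains to deduce the second half of Theorem \ref{intro}.

\begin{theorem}\label{mainHelly}
Every completion of $\VFA$, or of $\VFA_0^{ac}$, has FHP and is low.
\end{theorem}

\begin{proof}
The residue field has FHP by Proposition \ref{acfaHelly}. The value group has FHP because it is o-minimal, hence NIP. The proof of Theorem \ref{mainAKE} applies unchanged, since Remark \ref{uniform} and Proposition \ref{newValue} hold in both theories. Lowness follows by Remark \ref{low}.
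\end{proof}

\end{document}
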